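\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\R{\mathbf{R}}
\def\K{\mathbf{K}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}

\DeclareMathOperator{\Sym}{\mathcal{S}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{At most $O(d^6)$ lines in Euclidean $d$-space\\ have pairwise distance one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Littlewood's problem on mutually touching congruent cylinders is solved in three-space, but in $\R^d$ the best known upper bound is exponential in $d$.
We prove, without a computer, that at most $10^8d^6$ infinite circular cylinders of arbitrary radii in $\R^d$ can touch pairwise.
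If the directions of the axes span a space of dimension $n$, we obtain the bound $10^8n^5d$, which has the correct order for every fixed $n$.
\end{abstract}

\section{Introduction}

We study the following problem, whose three-dimensional case with equal radii goes back to Littlewood \cite[Problem 7]{Littlewood}.\\

\fbox{\begin{minipage}{0.9\textwidth}
{\bf Problem}\\
How large can a family of infinite circular cylinders in $\R^d$ be if any two of its members touch?
\end{minipage}}\\[2mm]

For equal radii in $\R^3$, Boz\'oki, Lee and R\'onyai \cite{BLR} found seven cylinders.
The upper bound was lowered from $24$ by Bezdek \cite{Bezdek} to $18$ by Koizumi \cite{Koizumi}, to $10$ by Dillon, Koizumi and Luo \cite{DKL}, and to $9$ by H\"ofer \cite{Hoefer}.
Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c and Spomer \cite{KLMRS} then gave a computer-assisted proof that the answer is $7$, and that it is at most $10$ for arbitrary radii.

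In higher dimensions the gap is much wider.
There are $2d-2$ pairwise touching congruent cylinders in $\R^d$ \cite{DKL}.
Solymosi and Zahl \cite{SZ} proved the upper bounds $4d\cdot7^{2d-3}$ for equal radii and $20(d+1)\cdot7^{2d-2}$ for arbitrary radii.
Li \cite{Li} extended H\"ofer's linearization to affine subspaces of any dimension, with bounds which for lines are weaker than those of \cite{SZ}.

Here we replace the exponential bounds by a polynomial one.
Theorem \ref{main} states that a pairwise touching family in $\R^d$, with arbitrary radii, has at most
\[ 10^8\,n^5d\le 10^8\,d^6 \]
members, where $n$ is the dimension of the span of the directions of the axes.
Taking all radii equal to $1/2$ gives the statement of the title.
The bound is smaller than both bounds of \cite{SZ} for $d\ge9$.
For fixed $n$ it is optimal up to a constant factor.
We expect that $O(d)$ holds without any restriction on $n$, but we do not prove this, and we obtain nothing new for $d=3$.

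Our starting point is H\"ofer's idea that touching means orthogonality for a bilinear form on Veronese-Pl\"ucker coordinates.
We set this up for all dimensions and radii in Lemma \ref{form}.
H\"ofer goes on to prove that the coordinates are linearly independent, by an argument which is special to $\R^3$.
We use instead that the cubic part of the coordinates is a linear function of a much smaller part (Lemma \ref{beta}).
This yields a determinant of low degree in only four variables which vanishes at a generic projection of the family (Lemma \ref{det}).
Differentiating with respect to the projection recovers the cylinders from these four variables (Lemma \ref{rational}).
All but a few cylinders are isolated to first order (Lemmas \ref{movable} and \ref{rigid}), so one of them can be separated from the rest by a polynomial of low degree (Lemma \ref{separate}).
Counting coefficients finishes the proof.

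Several tools are borrowed.
Solymosi and Zahl \cite{SZ} already used that the directions are isolated in a variety spanned by the family.
Taking a vanishing polynomial of least degree and removing points one at a time follows the proofs of the joints theorem \cite{GK,KSS,Quilodran}.
Differentiating with respect to the coefficients of a generic linear form is Kronecker's device, see \cite{GLS}, and the determinant in Lemma \ref{separate} is the classical Bezoutian.

\section{Parallel and coplanar direction vectors}

Let $d\ge3$.
A \emph{cylinder} in $\R^d$ is given by its axis $\ell=\R l+p$ and its radius $r>0$.
We always normalize so that $\|l\|=1$ and $p\cdot l=0$.
Two cylinders \emph{touch} if $\dist(\ell,\ell')=r+r'$.
Exterior powers carry the scalar product $(a_1\wedge\dots\wedge a_k)\cdot(b_1\wedge\dots\wedge b_k)=\det(a_i\cdot b_j)$.
For nonparallel axes,
\begin{equation}\label{distance}
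\dist(\ell,\ell')=\frac{\|(p-p')\wedge l\wedge l'\|}{\|l\wedge l'\|}.
\end{equation}

\begin{lemma}\label{balls}
Consider $N$ pairwise touching cylinders in $\R^d$.\\
a) If they are parallel and their points $p$ lie in an affine subspace of dimension $k$, then $N\le k+2$.\\
b) If no two are parallel and their direction vectors lie in a two-dimensional subspace $P$, then $N\le d$.
\end{lemma}

\begin{proof}
In a), let $c_j=p_j$, regarded as points of $\R^k$.
In b), let $c_j$ be the projection of $p_j$ to $P^\perp\cong\R^k$, where $k=d-2$.
In both cases $\|c_i-c_j\|=r_i+r_j$ for $i\ne j$.
The form
\[ \bigl((\alpha,\gamma,c,r),(\alpha',\gamma',c',r')\bigr)\mapsto \alpha\gamma'+\gamma\alpha'-2c\cdot c'-2rr' \]
on $\R^{k+3}$ has $k+2$ negative squares.
On the vectors $(1,\|c_j\|^2-r_j^2,c_j,r_j)$ it takes the values $\|c_i-c_j\|^2-(r_i+r_j)^2$.
These vectors are therefore pairwise orthogonal with negative squares $-4r_j^2$, and $N\le k+2$.
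\end{proof}

\section{Veronese-Pl\"ucker coordinates and a bilinear form}

We identify $\R^d$ with $\R^d\times\{0\}\subset\R^{d+1}$, and write $\Sym_d$ for the real symmetric $d\times d$ matrices.
For $\xi\in\R^{d+1}$ and a unit vector $l\in\R^d$ put
\[ B(\xi,l):=(\xi\wedge l)\otimes l,\qquad\text{with components}\quad B_{abc}=(\xi_al_b-\xi_bl_a)\,l_c. \]
If $\xi\perp l$, $\xi'\perp l'$ and $t=l\cdot l'$, then expanding the Gram determinants gives
\begin{equation}\label{gram}
\begin{split}
\xi\cdot\xi'-B(\xi,l)\cdot B(\xi',l')&=(1-t^2)\,\xi\cdot\xi'+t\,(\xi\cdot l')(\xi'\cdot l)\\
&=(\xi\wedge l\wedge l')\cdot(\xi'\wedge l\wedge l').
\end{split}
\end{equation}

\begin{definition}
The \emph{Veronese-Pl\"ucker coordinates} of a cylinder are
\[ \varphi:=(A,B,C,q)\in\V:=\Sym_d\oplus\bigl(\textstyle\bigwedge^2\R^{d+1}\otimes\R^d\bigr)\oplus\Sym_d\oplus\,\R^{d+1}, \]
where $q:=(p,r)$, $A:=ll^T$, $B:=B(q,l)$, and $C$ is the matrix of the quadratic form $f\mapsto\|p\wedge l\wedge f\|^2-r^2\|l\wedge f\|^2$ on $\R^d$.
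\end{definition}

These do not depend on the sign of $l$.

\begin{definition}
On $\V$ we consider the symmetric bilinear form
\[ \left<(A,B,C,q),(A',B',C',q')\right>:=\Tr(AC')+\Tr(CA')+2B\cdot B'-2q\cdot q'. \]
\end{definition}

\begin{lemma}\label{form}
For any two cylinders,
\[ \left<\varphi,\varphi'\right>=\|(p-p')\wedge l\wedge l'\|^2-(r+r')^2\|l\wedge l'\|^2. \]
In particular, $\left<\varphi,\varphi'\right>=0$ if the cylinders are equal, are parallel, or touch.
\end{lemma}

\begin{proof}
We have $\Tr(CA')=\|p\wedge l\wedge l'\|^2-r^2\|l\wedge l'\|^2$, and likewise for $\Tr(AC')$.
By \eqref{gram},
\[ B\cdot B'-q\cdot q'=-(p\wedge l\wedge l')\cdot(p'\wedge l\wedge l')-rr'\|l\wedge l'\|^2. \]
Adding up gives the formula, and the last assertion follows from \eqref{distance}.
\end{proof}

From now on we fix a finite nonempty family $X$ of pairwise touching cylinders.
Let $\U\subset\R^d$ be the span of their direction vectors, and $n:=\dim\U$.
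Let $\W\subset\V$ be the span of their Veronese-Pl\"ucker coordinates.
By Lemma \ref{form}, $\W$ is totally isotropic.
Put
\[ \Q:=\{\xi\in\R^{d+1}\;|\;(0,B,C,\xi)\in\W\text{ for some }B,C\}. \]

\begin{lemma}\label{beta}
There is a linear map $\beta$ on $\Sym_d\oplus\,\R^{d+1}$ such that $B=\beta(A,q)$ for all $(A,B,C,q)\in\W$.
It satisfies $\beta(0,\xi)\cdot\beta(0,\xi')=\xi\cdot\xi'$ for $\xi,\xi'\in\Q$.
\end{lemma}

\begin{proof}
Two elements of $\W$ with $A=A'=0$ are orthogonal, so $B\cdot B'=q\cdot q'$.
In particular, $A=0$ and $q=0$ imply $B=0$.
Hence $B$ is a linear function of $(A,q)$ on $\W$, and we take any linear extension of this function.
\end{proof}

\section{Movable and rigid cylinders}

\begin{definition}
For a unit vector $l\in\U$, consider the linear space
\[ E_l:=\{\xi\in\Q\;|\;\xi\perp l,\ \beta(0,\xi)=B(\xi,l)\}. \]
A cylinder of $X$ with direction vector $l$ is \emph{rigid} if $E_l=\{0\}$, and \emph{movable} otherwise.
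\end{definition}

\begin{lemma}\label{movable}
No rigid cylinder is parallel to another cylinder of $X$.
At most $6nd$ cylinders of $X$ are movable.
\end{lemma}

\begin{proof}
If two cylinders of $X$ have the direction $l$, then $\varphi-\varphi'\in\W$ shows that $q-q'\in E_l$.
This proves the first assertion.
By Lemma \ref{balls}\,a), it also shows that at most $\dim E_l+2\le3\dim E_l$ cylinders have a given direction $l$ with $E_l\ne\{0\}$.
Since $3(d+1+nd/2)\le6nd$, it suffices to prove
\begin{equation}\label{sumE}
\sum_l\dim E_l\le d+1+nd/2,
\end{equation}
where $l$ runs through the directions occurring in $X$, each taken once.

By Lemma \ref{beta} and \eqref{gram}, for $\xi\in E_l$, $\xi'\in E_{l'}$ and $t=l\cdot l'$,
\begin{equation}\label{orth}
(1-t^2)\,\xi\cdot\xi'+t\,(\xi\cdot l')(\xi'\cdot l)=(\xi\wedge l\wedge l')\cdot(\xi'\wedge l\wedge l')=0.
\end{equation}
Call a two-dimensional subspace $P\subset\U$ \emph{full} if $P\cap l^\perp\subset E_l$ for every unit vector $l\in P$.
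Let $P\ne P'$ be full.
Choose orthonormal bases $f_1,f_2$ of $P$ and $f_1',f_2'$ of $P'$ with $f_a\cdot f_b'=c_a\delta_{ab}$ and $1\ge c_1\ge c_2\ge0$.
Then $c_2<1$, and \eqref{orth} with $(\xi,l,\xi',l')=(f_1,f_2,f_1',f_2')$ gives $(1-c_2^2)c_1=0$.
So distinct full planes are orthogonal.
There are at most $n/2$ of them, and by Lemma \ref{balls}\,b) at most $nd/2$ directions of $X$ lie in a full plane.

If $l$ lies in a full plane $P$, let $E_l'$ be a complement of the line $P\cap l^\perp$ in $E_l$.
Otherwise put $E_l':=E_l$.
We show that the sum of the spaces $E_l'\subset\R^{d+1}$ is direct, which implies \eqref{sumE}.

Suppose that $\xi_0+\dots+\xi_k=0$ with $0\ne\xi_j\in E'_{l_j}$ and pairwise nonparallel $l_j$, where $k\ge1$ is as small as possible.
Then $\xi_1,\dots,\xi_k$ are linearly independent.
Applying $\beta(0,\cdot)$ gives $\sum_{j=0}^k(\xi_j\wedge l_j)\otimes l_j=0$, and therefore
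\[ \sum_{j=1}^k\xi_j\wedge(f\cdot l_j)\,l_j=0\qquad\text{for all }f\perp l_0. \]
By Cartan's lemma, the vectors $(f\cdot l_j)l_j$ are linear combinations of $\xi_1,\dots,\xi_k$ with a symmetric coefficient matrix.
Since no $l_j$ with $j\ge1$ is parallel to $l_0$, we obtain
\[ l_j=\sum_{m=1}^ka_{jm}\xi_m,\qquad (f\cdot l_j)\,a_{jm}=(f\cdot l_m)\,a_{mj}\quad\text{for all }f\perp l_0. \]
The second relation says that $a_{jm}l_j-a_{mj}l_m\in\R l_0$.
Let $P:=\Span\{l_0,l_1\}$ and $J:=\{j\ge1\;|\;l_j\in P\}$.
For $j\in J$ and $1\le m\notin J$ the vectors $l_0,l_j,l_m$ are independent, so $a_{jm}=0$.
Take $0\ne f\in P\cap l_0^\perp$.
Then $f\cdot l_j\ne0$ for $j\in J$, and by symmetry of the coefficients
\begin{equation}\label{planar}
\sum_{j\in J}(f\cdot l_j)\,\xi_j\wedge l_j=\sum_{j,m\in J}(f\cdot l_j)\,a_{jm}\,\xi_j\wedge\xi_m=0.
\end{equation}
Let $\bar\xi_j$ be the component of $\xi_j$ orthogonal to $P$.
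By \eqref{orth}, the vectors $\bar\xi_j$, $j\in J$, are pairwise orthogonal.
Contracting the left side of \eqref{planar} with $\bar\xi_m$ gives $(f\cdot l_m)\|\bar\xi_m\|^2\,l_m=0$.
Thus $\xi_m\in P$ for all $m\in J$.

Since $l_1=\sum_{m\in J}a_{1m}\xi_m$ and $l_1\perp\xi_1$, the set $J$ has at least two elements.
So the $\xi_m$, $m\in J$, span $P$, and $P\subset\Q$.
Let $R$ be a rotation of $P$ by a right angle, and define $\omega$ by $\xi\wedge R\xi=\|\xi\|^2\omega$ for $\xi\in P$.
For a unit vector $l\in P$ and $\xi\in P\cap l^\perp$ we have $B(\xi,l)=\omega\otimes R\xi$.
Hence $\beta(0,\xi)=\omega\otimes R\xi$ holds for $\xi=\xi_m$, $m\in J$, and by linearity for all $\xi\in P$.
This means that $P$ is full.
But then $0\ne\xi_1\in E'_{l_1}\cap P$ contradicts the choice of $E'_{l_1}$.
\end{proof}

Choose orthonormal coordinates such that $\U=\R^n\times\{0\}$ and such that the first coordinate of every direction vector in $X$ is nonzero.
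From here on, the subscripts $a,b,c,s$ and numerical subscripts on vectors denote coordinates.
Each axis has a unique representation $\R u+w$ with $u_1=1$ and $w_1=0$, and we describe the cylinder by
\[ x:=(u_2,\dots,u_d,\,w_2,\dots,w_d,\,r)\in\R^{2d-1}. \]
We have $l=l_1u$, $p=w+p_1u$ and $\|u\|^2p=\|u\|^2w-(w\cdot u)u$.
It follows that
\[ \psi(x):=\|u\|^2\varphi \]
is a polynomial map of degree at most $4$, and that its component $\|u\|^2q$ has degree at most $3$.

\begin{lemma}\label{rigid}
Let $x$ describe a rigid cylinder of $X$.
If the derivative $\dot\psi$ of $\psi$ at $x$ in a direction $\dot x\in\R^{2d-1}$ lies in $\W$, then $\dot x=0$.
\end{lemma}

\begin{proof}
Write $\dot u,\dot w,\dot r$ for the parts of $\dot x$, with $\dot u_1=\dot w_1=0$.
By Lemma \ref{form}, for small $t,t'$,
\begin{multline*}
\left<\psi(x+t\dot x),\psi(x+t'\dot x)\right>\\
=(t-t')^4\|\dot w\wedge u\wedge\dot u\|^2-(t-t')^2\bigl(2r+(t+t')\dot r\bigr)^2\|u\wedge\dot u\|^2.
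\end{multline*}
The coefficient of $tt'$ gives $\langle\dot\psi,\dot\psi\rangle=8r^2\|u\wedge\dot u\|^2$.
As $\W$ is totally isotropic and $r>0$, the vector $\dot u$ is parallel to $u$, and so $\dot u=0$.
Now $\dot\psi=\|u\|^2(0,B(\dot q,l),\dot C,\dot q)$ with $\dot q=(\dot w-(\dot w\cdot l)l,\,\dot r)$.
Hence $\dot q\in E_l=\{0\}$.
So $\dot r=0$ and $\dot w$ is parallel to $l$, which forces $\dot w=0$.
\end{proof}

\section{A hypersurface in four variables}

Let $e_a$ for $2\le a\le d$ and $g_{bc}$ for $1\le b\le d+1$, $1\le c\le n$ be independent indeterminates, and let $\K:=\R(e,g)$ be their field of rational functions.
We regard the coordinates of $l,u,w,q,A,B$ as real functions on $X$, and define four functions $X\to\K$ by
\[ y:=\sum_ae_au_a,\quad z:=\sum_ae_aw_a,\quad \sigma:=\sum_{b,c}g_{bc}\,l_bl_c,\quad \tau:=\sum_{b,c}g_{bc}\,q_bu_c. \]
Both $y$ and $\sigma$ take different values on nonparallel cylinders.
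Put $D:=n(n+1)/2$.

\begin{definition}
The \emph{charts} $\zeta^1,\dots,\zeta^d:X\to\K^4$ are
\[ \zeta^1:=(y,z,\sigma,\tau),\qquad \zeta^s:=(y,z,u_s,w_s)\quad\text{for }2\le s\le d. \]
Let $\F^1_k\subset\K[Y,Z,S,T]$ be the space of polynomials of total degree at most $kD$ in $Y,Z$, of degree at most $k(d+1)$ in $S$, and of degree at most $kn$ in $T$.
For $s\ge2$, define $\F^s_k$ in the same way, but with degree at most $k$ in each of $S$ and $T$.
A function on a subset of $X$ has \emph{level $k$ in chart $s$} if it agrees there with $F\circ\zeta^s$ for some $F\in\F_k^s$.
\end{definition}

A function of level $k$ also has every higher level, and levels add under multiplication.

\begin{lemma}\label{det}
There is a nonzero polynomial $\Delta\in\F_1^1$ which vanishes on $\zeta^1(X)$.
\end{lemma}

\begin{proof}
The vector $\eta:=(-y,e_2,\dots,e_d,0)$ satisfies $\eta\cdot l=0$ and $\eta\cdot q=\eta\cdot w=z$.
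Contracting $B_{abc}=(q_al_b-q_bl_a)l_c$ with $\eta$ and with $g$ therefore gives
\begin{align}
zA_{bc}-\sum_{a=2}^de_aB_{abc}+yB_{1bc}&=0&&(1\le b\le c\le n),\label{block1}\\
\sigma q_a-\tau A_{a1}-\sum_{b,c}g_{bc}B_{abc}&=0&&(1\le a\le d+1),\label{block2}
\end{align}
where $A_{a1}=0$ for $a>n$.
Substitute $B=\beta(A,q)$ from Lemma \ref{beta}, and replace $y,z,\sigma,\tau$ by the variables $Y,Z,S,T$.
The result is a square homogeneous linear system in the $D+d+1$ unknowns $A_{bc}$, $b\le c\le n$, and $q_a$.
Let $\Delta$ be its determinant.

The variables $Y,Z$ occur only in the $D$ rows \eqref{block1}, the variable $S$ only in the $d+1$ rows \eqref{block2}, and $T$ only in $n$ of these rows.
So $\Delta\in\F_1^1$.
The variables $Z$ and $S$ occur only on the diagonal, so the coefficient of $Z^DS^{d+1}$ is $1$.
At every point of $\zeta^1(X)$ the system has the nonzero solution $(A,q)$, and $\Delta$ vanishes.
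\end{proof}

Define the $(d+1)\times(d+1)$ matrix $M$ over $\K$ by $(M\xi)_a=\sum_{b,c}g_{bc}\,\beta(0,\xi)_{abc}$.
Then \eqref{block2} reads
\begin{equation}\label{solveq}
\bigl((\sigma I-M)q\bigr)_a=\tau A_{a1}+\sum_{b,c}g_{bc}\,\beta(A,0)_{abc}.
\end{equation}
Put $\chi(S):=\det(SI-M)$ and $\mu:=M_{d+1,d+1}$.
Call a cylinder of $X$ \emph{regular} if it is rigid and $(\sigma-\mu)\chi(\sigma)\ne0$.
Rigid cylinders have distinct values of $\sigma$, so all but at most $d+2$ of them are regular.

\begin{lemma}\label{rational}
Let $X'$ be a set of more than $4D^2$ regular cylinders.
Then there are a chart $s$ and a function $h:X'\to\K$, not identically zero, such that $h$ and all coordinates of $hx$ have level $k_s$ in chart $s$.
Here $k_1=4$, and $k_s=9$ for $s\ge2$.
\end{lemma}

\begin{proof}
By Lemma \ref{det} we can choose a nonzero $G\in\F^1_1$ of least total degree which vanishes on $\zeta^1(X')$.
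Subscripts $Y,Z,S,T$ denote partial derivatives, whereas $\partial G/\partial g_{bc}$ and $\partial_aG:=\partial G/\partial e_a$ are obtained by differentiating the coefficients.
All these derivatives lie in $\F^1_1$.
In the identities below, polynomials are evaluated at the points of $X'$.

\smallskip
\emph{Case 1: $G$ involves $S$ or $T$.}
By minimality, $(G_S,G_T)\ne(0,0)$ at some cylinder $i\in X'$.
Differentiating the identity $G(y,z,\sigma,\tau)=0$ with respect to $g_{bc}$ gives
\[ -\frac{\partial G}{\partial g_{bc}}=(G_S\,l_1l_b+G_T\,q_b)\,u_c. \]
The vectors $l$ and $q$ are linearly independent because $r>0$.
So for some $b$ the function $h_0:=G_S\,l_1l_b+G_T\,q_b$ is nonzero at $i$.
All coordinates of $h_0u$, including $h_0u_1=h_0$, have level $1$ in chart $1$.

Consequently $h_1:=h_0^2\|u\|^2$ and $h_1A=(h_0u)(h_0u)^T$ have level $2$.
Multiplying \eqref{solveq} by $h_1$ and by the adjugate of $\sigma I-M$ shows that $\chi(\sigma)h_1q$ has level $3$.
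Put $h:=\chi(\sigma)h_1h_0$.
Then $h(i)\ne0$ by regularity, and $h$, $hu$, $hr$ and $hw=hp-(\chi(\sigma)h_1p_1)(h_0u)$ have level $4$.

\smallskip
\emph{Case 2: $G\in\K[Y,Z]$.}
The conditions on the coefficients of $G$ are linear equations over $\R(e)$, so we may assume $G\in\R(e)[Y,Z]$.
Its degree is at most $D$, and it is squarefree by minimality.
Differentiating $G(y,z)=0$ with respect to $e_a$ gives
\begin{equation}\label{first}
G_Y\,u_a+G_Z\,w_a=-\partial_aG\qquad(2\le a\le d).
\end{equation}
For $F\in\R(e)[Y,Z]$, the derivative of $F(y,z)$ with respect to $e_s$ is
\[ \delta_sF:=\partial_sF+u_sF_Y+w_sF_Z. \]
If $\deg F\le D$, this function has level $1$ in chart $s$.
Differentiating \eqref{first} once more gives
\begin{equation}\label{second}
(\delta_sG_Y)\,u_a+(\delta_sG_Z)\,w_a=-\delta_s\partial_aG.
\end{equation}
The determinant of the system \eqref{first}, \eqref{second} is
\begin{equation}\label{Js}
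J_s:=G_Y\,\delta_sG_Z-G_Z\,\delta_sG_Y=\alpha u_s+\gamma w_s+G_Y\,\partial_sG_Z-G_Z\,\partial_sG_Y,
\end{equation}
where $\alpha:=G_YG_{YZ}-G_ZG_{YY}$ and $\gamma:=G_YG_{ZZ}-G_ZG_{YZ}$.
Put
\[ \kappa:=G_Y\gamma-G_Z\alpha=G_Y^2G_{ZZ}-2G_YG_ZG_{YZ}+G_Z^2G_{YY}. \]

We claim that $\kappa,J_2,\dots,J_d$ do not all vanish identically on $X'$.
Suppose that they do.
The points $(y,z)$ belonging to the cylinders of $X'$ are distinct, and they lie on the curve $G=0$, which we consider over the algebraic closure of $\R(e)$.
Along an irreducible component which is not a line, $Z$ is an algebraic function of $Y$ with $Z''=-\kappa/G_Z^3\not\equiv0$.
By B\'ezout's theorem, such components contain at most $3D^2$ of our points in total.
At most $\binom D2$ points lie on two linear components.

Each remaining point lies on exactly one component, a line $L$.
At this point $(G_Y,G_Z)$ is a nonzero normal vector of $L$.
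Since all $J_s$ vanish, the ratio $G_Y:G_Z$ at this point is independent of $e$.
So $L$ has an equation $\lambda Y+\nu Z=\text{const}$ with real $(\lambda,\nu)\ne(0,0)$.
If two cylinders of $X'$ gave points on $L$, comparing the coefficients of the $e_a$ would yield $\lambda u+\nu w=\lambda u'+\nu w'$.
Their axes would be parallel if $\nu=0$, and would meet if $\nu\ne0$.
Both are impossible, so at most $D$ points remain.
Altogether $|X'|\le3D^2+\binom D2+D\le4D^2$, a contradiction which proves the claim.

If some $J_s$ is not identically zero, put $h_0:=J_s$ and apply Cramer's rule to \eqref{first} and \eqref{second}.
Otherwise put $h_0:=\kappa$ and $s:=2$, and for each $a$ apply Cramer's rule to \eqref{first} and the equation $J_a=0$, written out as in \eqref{Js}.
Either way $h_0$ is not identically zero, and $h_0$, $h_0u$, $h_0w$ have level $3$ in a chart $s\ge2$.

It remains to recover the radius.
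By the last row of \eqref{solveq}, $(\sigma-\mu)r$ is a $\K$-linear combination of the entries of $A$ and $p$.
So $\|u\|^2(\sigma-\mu)r$ is a polynomial of degree at most $3$ in $u,w$, while $\|u\|^2(\sigma-\mu)$ is a polynomial of degree at most $2$ in $u$.
Put $h:=h_0^3\|u\|^2(\sigma-\mu)$.
By regularity $h$ is not identically zero, and $h$, $hu$, $hw$, $hr$ have level $9$.
\end{proof}

\section{Results on touching families}

\begin{lemma}\label{separate}
Let $X'$ be a set of rigid cylinders, and let $h:X'\to\K$ be such that $h$ and all coordinates of $hx$ have level $k$ in chart $s$.
If $h(i)\ne0$, then some function of level $16k+4$ in chart $s$ is nonzero at $i$ and zero on $X'\setminus\{i\}$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta^s$, and write $Z_1,\dots,Z_4$ for the variables $Y,Z,S,T$.
Let $H,H_1,\dots,H_{2d-1}\in\F^s_k$ represent $h$ and the coordinates of $hx$.
The rational map $\theta:=(H_1,\dots,H_{2d-1})/H$ is defined at $\zeta(i)$ and sends it to $x(i)$.
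For a polynomial $f$ of degree at most $4$ in $x$, put $f^*:=H^4\cdot(f\circ\theta)\in\F^s_{4k}$.
Being a quartic form in $H,H_1,\dots,H_{2d-1}$, it satisfies $f^*\circ\zeta=h^4f(x)$ on all of $X'$.

Each coordinate of the chart has the form $\zeta_m=N_m(x)/N_0(x)$, where $N_0=\|u\|^2$ and $N_m$ is a polynomial over $\K$ of degree at most $4$.
Consider the polynomials
\[ (\lambda\circ\psi)^*\qquad\text{and}\qquad Z_mN_0^*-N_m^*\quad(1\le m\le4), \]
where $\lambda$ runs through the linear forms on $\V$ which vanish on $\W$.
They lie in $\F^s_{4k+1}$ and vanish on $\zeta(X')$.

Suppose that their differentials at $\zeta(i)$ all annihilate $\dot\zeta\in\K^4$.
Let $\dot x$ be the image of $\dot\zeta$ under the differential of $\theta$.
The first group of polynomials shows that the derivative of $\psi$ at $x(i)$ in the direction $\dot x$ lies in $\W\otimes\K$.
By Lemma \ref{rigid}, the differential of $\psi$ induces an injective map $\R^{2d-1}\to\V/\W$.
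This map stays injective over $\K$, so $\dot x=0$.
The second group now gives $\dot\zeta=0$.

Hence four of these polynomials, say $F_1,\dots,F_4$, have a nonzero Jacobian determinant at $\zeta(i)$.
Expanding about this point, write
\[ F_j=\sum_{m=1}^4F_{jm}\,\bigl(Z_m-\zeta_m(i)\bigr),\qquad F_{jm}\in\F^s_{4k+1}. \]
The polynomial $\det(F_{jm})$ lies in $\F^s_{16k+4}$.
At $\zeta(i)$ it equals the Jacobian determinant.
For $i'\in X'\setminus\{i\}$, the matrix $(F_{jm})$ at $\zeta(i')$ annihilates $\zeta(i')-\zeta(i)$.
This vector is nonzero because $y(i')\ne y(i)$, so the determinant vanishes at $\zeta(i')$.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge3$.
A family of pairwise touching cylinders of arbitrary radii in $\R^d$, whose direction vectors span a space of dimension $n$, has at most $10^8n^5d$ members.
In particular, at most $10^8d^6$ lines in $\R^d$ have pairwise distance one.
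\end{theorem}

\begin{proof}
It suffices to treat a finite family $X$.
For $n=1$, Lemma \ref{balls}\,a) gives $|X|\le d+1$, so let $n\ge2$.

Start with the set $X_0$ of all regular cylinders.
As long as $|X_j|>4D^2$, Lemmas \ref{rational} and \ref{separate} provide a cylinder $i_j\in X_j$ and a function $f_j:X\to\K$ which is nonzero at $i_j$ and zero on $X_{j+1}:=X_j\setminus\{i_j\}$.
This function has level $68$ in chart $1$, or level $148$ in a chart $s\ge2$.
The matrix $\bigl(f_j(i_m)\bigr)$ is triangular with nonzero diagonal, so the $f_j$ are linearly independent over $\K$.
Therefore
\[ |X_0|\le4D^2+\dim\F^1_{68}+\sum_{s=2}^d\dim\F^s_{148}. \]
Using $3\le D\le\frac34n^2$, $n\ge2$ and $d\ge3$, we find
\begin{align*}
\dim\F^1_{68}&=\binom{68D+2}{2}(68d+69)(68n+1)\le10^7n^5d,\\
\dim\F^s_{148}&=\binom{148D+2}{2}\cdot149^2\le7\cdot10^7n^5\qquad(s\ge2).
\end{align*}
By Lemma \ref{movable}, at most $6nd+d+2$ cylinders are not regular.
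So
\[ |X|\le8\cdot10^7n^5d+4D^2+6nd+d+2\le10^8n^5d.\qedhere \]
\end{proof}

The $d$ lines through the vertices of a regular simplex with unit edges in $\R^{d-1}$, perpendicular to that hyperplane, have pairwise distance one.
So for each fixed $n$, the largest touching family whose directions span at most $n$ dimensions has size $\Theta(d)$.
Without a restriction on $n$, the maximum lies between $2d-2$ and $10^8d^6$, and its exact order remains open.

\end{document}
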